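\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{{\LARGE Single Photon Subradiance in Any Cloud:}\\
{\normalsize exponentially long storage and superradiant readout}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $2\pi$ pulse on part of an ensemble switches a stored photon between subradiance and superradiance. In the original proposal an extended sample holds the photon for about one natural lifetime. It is proved here that a better division of the atoms, together with static level shifts, makes the storage time exponential in the optical depth. The atoms may be at arbitrary known positions, the full dipole--dipole interaction is retained, and only a chosen fraction of the atoms is left out. For random clouds the exponent is optimal up to a constant factor once it exceeds the logarithm of the atom number. Matching bounds are also given for dense samples and for unequal amplitudes.
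\end{abstract}
\maketitle

Dividing a list of numbers into two piles of nearly equal sum is an old problem with a striking answer: the best division is usually exponentially better than a typical one \cite{KKLO}. Dicke subradiance \cite{Dicke} poses the same problem, with radiation patterns in place of numbers. If two groups of atoms radiate nearly the same field, then an excitation shared between them with opposite signs hardly radiates at all.

Scully \cite{Scully} used this cancellation to control spontaneous emission. In that scheme the two groups are the left and right halves of the sample, and a $2\pi$ pulse on one half converts the subradiant state into the superradiant one. In an extended sample, however, only the collective part of the emission cancels, and the stored state still decays at about the single atom rate $\gamma$. The coherent dipole--dipole coupling, which mixes dark states with bright ones, was left for further study.

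Later progress has relied mostly on order. Subwavelength chains have rates that fall as powers of the atom number $N$, and rings have exponentially small rates \cite{Asenjo,Zhang}. Arrays can be switched by phase patterns or level shifts \cite{Plankensteiner,Facchinetti,Rubies} and read out efficiently \cite{Manzoni}. Disorder can itself induce exponentially small rates in some settings \cite{Tian}, but simulations of vector light in three dimensional clouds show no localization \cite{Skipetrov}. In dilute clouds the observed subradiant lifetime grows linearly with optical depth and involves a small part of the excitation \cite{Guerin}; storage and release have also been demonstrated in dense clouds \cite{Ferioli}. The bright end of the spectrum of a random cloud is now well understood \cite{Rusconi,Angelone}. At the dark end there is numerical evidence that the smallest emission rate tends to zero above a critical optical depth \cite{Viggiano}. That work does not provide a state that survives the coherent coupling or can be switched to a Dicke state.

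Here we construct such states for every arrangement of the atoms. We first give the subradiant state, then the level shifts that hold it, and then the readout. We next show that its lifetime exponent cannot be improved in order of magnitude in a random cloud, and finally allow unequal amplitudes. The longer proofs are in Supplements A and B.

Consider $N$ two-level atoms fixed at distinct points $\rr_j$ in a ball of radius $R$, with dipoles along $\hat{\mathbf z}$ and resonant wave number $k$. Let $\ket j$ be the state in which only atom $j$ is excited. In the Weisskopf--Wigner approximation the amplitudes of $\sum_j\beta_j\ket j$ obey \cite{Lehmberg}
\begin{subequations}
\begin{align}
\dot\beta&=-i(J+\Delta)\beta-\tfrac12\gamma G\beta, \label{eom}\\
\beta^\dagger G\beta&=\Big\langle \tfrac32\sin^2\theta\,\Big|\sum_j\beta_je^{-ik\nn\cdot\rr_j}\Big|^2\Big\rangle. \label{G}
\end{align}
\end{subequations}
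The brackets average over emission directions $\nn$ with polar angle $\theta$. The matrix $J$ is the full coherent dipole--dipole coupling, near field included, and $\Delta=\mathrm{diag}(\Delta_j)$ contains applied level shifts. Both $J$ and $G$ are real and symmetric. The decay rate of a state is $\Gamma[\beta]=\gamma\beta^\dagger G\beta/\|\beta\|^2$. Phase pulses are treated as instantaneous.

We allow some atoms to be \emph{dropped}, that is, removed or pumped to an uncoupled level before the photon arrives. On the remaining $N'$ atoms we use the states
\begin{equation}
\ket-=\frac1{\sqrt{N'}}\sum_j s_j\ket j,\quad s_j=\pm1,\qquad
\ket+_{\kk_0}=\frac1{\sqrt{N'}}\sum_je^{i\kk_0\cdot\rr_j}\ket j. \label{states}
\end{equation}
The second is the timed Dicke state \cite{Timed}, with $|\kk_0|=k$ and $\kk_0\perp\hat{\mathbf z}$. Their rates are $\Gamma_-$ and $\Gamma_+$. Dropping atoms cannot always be avoided: an odd number of coincident atoms radiates at a rate of at least $\gamma/N$ whatever the signs.

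\emph{Result 1 (any positions).} Let $L\ge3kR/2$ and $\nu\ge8$ be integers with $\nu L^2\le N$. One can drop fewer than $\nu L^2$ atoms and choose the signs so that
\begin{equation}
\Gamma_-\le\gamma\left(27\,\nu^3\,4^{-\nu}+\tau\right),\qquad
\tau=3N\left(\frac{ekR}{2L}\right)^{2L}. \label{main}
\end{equation}

The reason is that the sample radiates into only about $L^2$ multipoles, and $\tau$ bounds all the others. Each additional atom per multipole supplies one more binary digit of cancellation. For $N=10^4$ emitters with $kR=2$, the choice $L=10$, $\nu=20$ gives $\Gamma_-<4\times10^{-7}\gamma$ with more than $80\%$ of them kept. For $kR=10^3$, the choice $L=1500$, $\nu=20$ gives $\Gamma_-<2\times10^{-7}\gamma$ with more than half of $10^8$ atoms kept.

To state the scaling, assume from now on that $N$ is large and $1/N\le kR\le\sqrt N$. Define
\begin{equation}
b_0=\frac N{(kR)^2},\qquad \varrho=\frac N{(kR)^3},\qquad
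\Lambda=\begin{cases}b_0,&\varrho\le1,\\ N^{1/3}(1+\ln\varrho)^{2/3},&\varrho>1.\end{cases}
\end{equation}
A dilute uniform ball has resonant optical depth $9b_0$ through its center. For any $0<\delta\le1/2$, Result 1 implies that dropping at most $\delta N$ atoms gives
\begin{equation}
\Gamma_-\le C\gamma\,e^{-\delta\Lambda/25}, \label{scaling}
\end{equation}
with an absolute constant $C$. This includes the limit of vanishing density at fixed $b_0$, so no subwavelength spacing is needed.

A small $\Gamma_-$ is not yet a long lifetime, because $J$ can rotate the state into bright modes. Static shifts prevent this. (Detunings have been used for the same purpose in a waveguide \cite{HalfWaveguide}.)

\emph{Result 2 (holding).} Let $\beta(0)=x$ be a real unit vector with no zero entry, and set $\Delta_j=-(Jx)_j/x_j$. Then for all $t\ge0$,
\begin{equation}
|x^\dagger\beta(t)|^2\ge1-\Gamma[x]\,t. \label{hold}
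\end{equation}

To prove this, put $a=1-\mathrm{Re}\,x^\dagger\beta(t)$, and let $E=1-\|\beta(t)\|^2=\gamma\int_0^t\beta^\dagger G\beta\,dt'$ be the emission probability. Since $(J+\Delta)x=0$, Eq.~\eqref{eom} and the Cauchy--Schwarz inequality give
\[
a=\frac\gamma2\int_0^t\mathrm{Re}\,x^\dagger G\beta\,dt'\le\frac12\sqrt{\Gamma[x]\,tE}.
\]
Also $2a-E=\|\beta(t)-x\|^2\ge0$. Hence $a\le\Gamma[x]t/2$, and the fidelity is at least $(1-a)^2\ge1-\Gamma[x]t$.

Thus the entire excitation is held in $\ket-$ for times of order $1/\Gamma_-$. The root mean square of the required shifts is $\|Js\|/\sqrt{N'}\le\|J\|$, which is no more than the largest collective Lamb shift already present in the sample.

Switching proceeds as in Ref.~\cite{Scully}. A $2\pi$ cycle through an auxiliary level, applied to the atoms with $s_j=-1$, removes the signs. A cycle of all atoms by two $\pi$ pulses whose wave vectors differ by $\kk_0$ supplies the timing phases \cite{He}. This takes $\ket-$ exactly to $\ket+_{\kk_0}$, and the reverse sequence writes the memory.

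\emph{Result 3 (readout, any positions).} Let $\Gamma_*=\gamma N'/\max(1,kR)^2$. Then $\Gamma_+\ge\Gamma_*/64$. Moreover, there are predetermined trains of phase pulses that cancel $J$ during the emission. In the limit of rapid pulses, the probability that the photon remains in the sample at time $t$ after switching is at most
\begin{equation}
5\,(\Gamma_*t)^{-1/2}. \label{read}
\end{equation}

In a dilute cloud the photon is therefore released in a time of order $1/(\gamma b_0)$, after being stored for a time exponential in $b_0$. The next result shows that this exponent has the right order. By a \emph{random cloud} we mean independent positions, uniform in the ball.

\emph{Result 4 (optimality).} Fix $0<\eta<1$. For a random cloud, with probability at least $1-\eta$, every state $\ket-$ with $N'\ge N/2$ has
\begin{equation}
\Gamma_-\ge\gamma N^{-C}e^{-C\Lambda}, \label{converse}
\end{equation}
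where $C$ depends only on $\eta$. The same holds if $s_j$ is replaced by $s_je^{i\kk_0\cdot\rr_j}$, as in Ref.~\cite{Scully}.

The signs and the dropped atoms may depend on the positions in any way. For fixed $\delta$ and $\Lambda\ge\ln N$, Eqs.~\eqref{scaling} and \eqref{converse} show that the best $\ln(\gamma/\Gamma_-)$ is of order $\Lambda$, from dilute clouds down to samples much smaller than a wavelength.

The proof of Result 1 searches exponentially many sign patterns. If the amplitudes may differ by up to a factor of three, linear algebra suffices. For $\Lambda\ge C\delta^{-1}\ln^2N$, Supplement A gives a procedure with polynomially many arithmetic operations that drops at most $\delta N$ atoms and yields a real state with
\begin{equation}
\Gamma[x]\le\gamma\exp\left[-\frac{\delta\Lambda}{800\ln 8N}\right]. \label{algorithm}
\end{equation}
The same switching pulses take it to $\ket+_{\kk_0}$ with fidelity at least $1-1/(2\ln8N)$.

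Freely chosen amplitudes give still longer lifetimes, with no atom dropped. The best fidelity with the $N$ atom timed Dicke state that a phase pulse can produce from a unit vector $\beta$ is $\mathcal F[\beta]=(\sum_j|\beta_j|)^2/N$.

\emph{Result 5 (arbitrary amplitudes).} Fix $0<F<1$ and $0<\eta<1$, and let $b_0\ge4$. Let $\Gamma_F$ be the smallest rate among states with $\mathcal F\ge F$. Then
\begin{equation}
\sqrt{(1-F)N}\,(\ln b_0-C)\ \le\ \ln\frac\gamma{\Gamma_F}\ \le\ \sqrt N\,(\ln b_0+C), \label{sqrtlaw}
\end{equation}
with $C=C(F,\eta)$. The left inequality holds for any positions and is met by a real state to which Result 2 applies. The right inequality holds for a random cloud with probability at least $1-\eta$. With the same probability, the smallest rate of any state obeys
\begin{equation}
\ln(\gamma/\Gamma_{\min})\le\sqrt N\,(\ln b_0+C\ln N). \label{ultimate}
\end{equation}

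Under any Hamiltonian control within the single excitation space, $\|\beta(t)\|^2\le e^{-\Gamma_{\min}t}$. Equation~\eqref{ultimate} therefore limits all such protocols. At fixed density, the logarithm of the longest possible storage time in a random cloud is of order $\sqrt N\ln N$, and static shifts attain that order. At fixed large $b_0$, Eq.~\eqref{sqrtlaw} proves for a uniform ball the vanishing of $\Gamma_{\min}$ seen numerically for Gaussian clouds \cite{Viggiano}, and shows that it is faster than any power of $N$.

For comparison, an ordered ring reaches $e^{-cN}$ \cite{Asenjo}, but only because its positions are designed. Equation~\eqref{ultimate} shows that a random cloud cannot do so. Our positions need not be designed, but they must be known and fixed, and the atoms must be individually addressable. Shift errors of size $\zeta$ change $\beta(t)$ by at most $\zeta t$. By Eq.~\eqref{G}, independent Gaussian position errors of variance $\xi^2$ per axis change a rate $\Gamma$ on average to $e^{-k^2\xi^2}\Gamma+(1-e^{-k^2\xi^2})\gamma$. Exponential lifetimes thus require exponential precision. The states of Result 5 may also have very small entries and so need very large shifts; that result describes the limit of the model \eqref{eom}.

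To summarize, the single atom lifetime is not a barrier to switchable subradiance in extended samples. A suitable division into two groups lowers the decay rate exponentially in the optical depth, static shifts turn this rate into a lifetime, and the superradiant readout is retained. Several questions remain open. Can a random cloud reach Eq.~\eqref{scaling} with no atom dropped, and what is the exact constant in the exponent? Can the $\ln N$ in Eq.~\eqref{ultimate} be removed? Finally, Result 3 bounds the total emission, and the efficiency of collection into one prescribed beam remains to be determined.

\begin{thebibliography}{99}
\bibitem{KKLO} N.~Karmarkar, R.M.~Karp, G.S.~Lueker, and A.M.~Odlyzko, J. Appl. Probab. \textbf{23}, 626 (1986).
\bibitem{Dicke} R.H.~Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{Scully} M.O.~Scully, Phys. Rev. Lett. \textbf{115}, 243602 (2015).
\bibitem{Asenjo} A.~Asenjo-Garcia \emph{et al.}, Phys. Rev. X \textbf{7}, 031024 (2017).
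\bibitem{Zhang} Y.-X.~Zhang and K.~M{\o}lmer, Phys. Rev. Lett. \textbf{125}, 253601 (2020).
\bibitem{Plankensteiner} D.~Plankensteiner, L.~Ostermann, H.~Ritsch, and C.~Genes, Sci. Rep. \textbf{5}, 16231 (2015).
\bibitem{Facchinetti} G.~Facchinetti, S.D.~Jenkins, and J.~Ruostekoski, Phys. Rev. Lett. \textbf{117}, 243601 (2016).
\bibitem{Rubies} O.~Rubies-Bigorda, V.~Walther, T.L.~Patti, and S.F.~Yelin, Phys. Rev. Research \textbf{4}, 013110 (2022).
\bibitem{Manzoni} M.T.~Manzoni \emph{et al.}, New J. Phys. \textbf{20}, 083048 (2018).
\bibitem{Tian} G.~Tian and X.-Y.~L\"u, arXiv:2604.03576.
\bibitem{Skipetrov} S.E.~Skipetrov and I.M.~Sokolov, Phys. Rev. Lett. \textbf{112}, 023905 (2014).
\bibitem{Guerin} W.~Guerin, M.O.~Ara\'ujo, and R.~Kaiser, Phys. Rev. Lett. \textbf{116}, 083601 (2016).
\bibitem{Ferioli} G.~Ferioli \emph{et al.}, Phys. Rev. X \textbf{11}, 021031 (2021).
\bibitem{Rusconi} C.C.~Rusconi \emph{et al.}, arXiv:2604.24680.
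\bibitem{Angelone} G.~Angelone, F.D.~Cunden, P.~Facchi, and V.~Viggiano, arXiv:2612.02936.
\bibitem{Viggiano} V.~Viggiano \emph{et al.}, arXiv:2407.11858.
\bibitem{Lehmberg} R.H.~Lehmberg, Phys. Rev. A \textbf{2}, 883 (1970).
\bibitem{Timed} M.O.~Scully, E.S.~Fry, C.H.R.~Ooi, and K.~W\'odkiewicz, Phys. Rev. Lett. \textbf{96}, 010501 (2006).
\bibitem{HalfWaveguide} O.~Rubies-Bigorda, S.F.~Yelin, A.~Asenjo-Garcia, and S.J.~Masson, arXiv:2609.03040.
\bibitem{He} Y.~He \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 213602 (2020).
\bibitem{Bucci} O.M.~Bucci and G.~Franceschetti, IEEE Trans. Antennas Propag. \textbf{37}, 918 (1989).
\bibitem{Beck} J.~Beck, Combinatorica \textbf{1}, 319 (1981); J.~Spencer, Trans. Amer. Math. Soc. \textbf{289}, 679 (1985).
\bibitem{Turner} P.~Turner, R.~Meka, and P.~Rigollet, \emph{Balancing Gaussian vectors in high dimension}, Proc. COLT (2020).
\bibitem{Alaoui} A.~El Alaoui and M.W.~Mahoney, Adv. Neural Inf. Process. Syst. \textbf{28} (2015).
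\bibitem{BeckFiala} J.~Beck and T.~Fiala, Discrete Appl. Math. \textbf{3}, 1 (1981).
\bibitem{Brudnyi} Yu.A.~Brudnyi and M.I.~Ganzburg, Math. USSR Izv. \textbf{7}, 345 (1973).
\bibitem{Watson} G.N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge, 1944), Chap.~15.
\bibitem{RV} M.~Rudelson and R.~Vershynin, Adv. Math. \textbf{218}, 600 (2008).
\end{thebibliography}

\section*{Supplement A. Construction and readout of the subradiant states}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We begin with the familiar count of radiating multipoles \cite{Bucci}. Use real spherical harmonics with $\langle Y_{lm}^2\rangle=1$, so that $\sum_mY_{lm}^2=2l+1$ and
\begin{equation}
e^{-ik\nn\cdot\rr}=\sum_{l,m}(-i)^lj_l(kr)Y_{lm}(\hat\rr)Y_{lm}(\nn). \label{plane}
\end{equation}
Let $A$ be the real $L^2\times N$ matrix with entries $j_l(kr_j)Y_{lm}(\hat\rr_j)$, $l<L$. Its columns have norm at most one, because $\sum_l(2l+1)j_l^2=1$.

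For the higher multipoles use $|j_l(y)|\le y^l/(2l+1)!!$. Concavity gives $\ln(2i-1)\ge\int_{i-1}^i\ln 2v\,dv$, and hence $(2l-1)!!\ge(2l/e)^l$. For $y\le kR$ and $q=ekR/2L\le e/3$ it follows that
\[
\sum_{l\ge L}(2l+1)j_l(y)^2\le\sum_{l\ge L}\frac{q^{2l}}{2l+1}\le2q^{2L}.
\]
Insert Eq.~\eqref{plane} into Eq.~\eqref{G}, use $\sin^2\theta\le1$, and apply the Cauchy--Schwarz inequality to the terms with $l\ge L$. This gives
\begin{equation}
\beta^\dagger G\beta\le\tfrac32\|A\beta\|^2+\tau\|\beta\|^2. \label{trunc}
\end{equation}

\emph{Proof of Result 1.} We use the pigeonhole method of partial coloring \cite{Beck}; see Ref.~\cite{Turner} for the analogous problem with Gaussian vectors. Put $M=L^2$ and take any $n=\nu M$ atoms that have no sign yet. The mean of $\|A\sigma\|^2$ over their $2^n$ sign patterns $\sigma$ is at most $n$. At least $2^{n-1}$ patterns therefore have $\|A\sigma\|\le\sqrt{2n}$.

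The number of patterns that differ from a given one in fewer than $M$ places is
\[
\sum_{i<M}\binom ni\le\nu^{M-1}(1+1/\nu)^n\le\tfrac12(e\nu)^M.
\]
Choosing greedily, we obtain at least $X^M$ patterns with $\|A\sigma\|\le\sqrt{2n}$ that differ pairwise in at least $M$ places, where $X=2^\nu/(e\nu)>11.7$.

Let $d$ be the least distance between their images $A\sigma$. Balls of radius $d/2$ around the images are disjoint and lie in a ball of radius $\sqrt{2n}+d/2$ in $\mathbb R^M$. Comparing volumes gives $d\le2\sqrt{2n}/(X-1)$. For the closest pair, $z=(\sigma-\sigma')/2$ has entries $0,\pm1$, at least $M$ of them nonzero, and
\begin{equation}
\|Az\|^2\le\frac{2\nu M}{(X-1)^2}\le18\,\nu^34^{-\nu}\|z\|^2.
\end{equation}

Assign these signs to the atoms with $z_j\ne0$. Repeat until fewer than $n$ atoms are unassigned, and drop those. The vectors $z$ so obtained have disjoint supports. Add them one at a time, reversing each if necessary so that $Az$ has nonpositive inner product with the preceding sum. The total $s$ satisfies $\|As\|^2\le18\nu^34^{-\nu}\|s\|^2$. Equation~\eqref{trunc} now gives Eq.~\eqref{main}.

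\emph{Proof of Eq.~\eqref{scaling}.} We choose $L\ge3kR/2$ such that
\begin{equation}
N/L^2\ge\Lambda/25,\qquad\tau\le Ce^{-\Lambda/4}. \label{choice}
\end{equation}
If $\varrho\le1$, take $L=\lceil3kR/2\rceil\le5kR/2$. Then $\tau\le3(kR)^3(e/3)^{3kR}\le Ce^{-kR/4}$, and $kR\ge b_0=\Lambda$.

If $\varrho>1$, put $\ell=1+\ln\varrho\le1+4\ln N$ and take
\begin{equation}
L=\lceil4(N/\ell)^{1/3}\rceil\le5(N/\ell)^{1/3}. \label{denseL}
\end{equation}
Since $\ell\le e^{\ell/2}$, we have $L/kR\ge4(\varrho/\ell)^{1/3}\ge2e^{\ell/6}$. Thus $\tau\le3Ne^{-L\ell/3}\le3Ne^{-4\Lambda/3}$, and $N\le\Lambda^3$. This proves Eq.~\eqref{choice} in both cases.

Now apply Result 1 with $\nu=\lfloor\delta N/L^2\rfloor$, using $27\nu^34^{-\nu}\le Ce^{-\nu}$. If $\nu<8$, then $\delta\Lambda$ is bounded, and it suffices to note that random signs have mean rate $\gamma$.

\emph{Proof of Result 3.} Let $\mathcal H$ be the space of functions of $\nn$ with norm $\|g\|^2=\langle\frac32\sin^2\theta\,|g|^2\rangle$. Let $u(\rr)\in\mathcal H$ be the unit vector $e^{-ik\nn\cdot\rr}$, and define $B\beta=\sum_j\beta_ju(\rr_j)$ on the kept atoms. Then $G=B^\dagger B$.

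Write $K=\max(1,kR)$ and let $\beta_+$ be the amplitudes of $\ket+_{\kk_0}$. For $\alpha\le1/2$, the cap $|\nn-\kk_0/k|\le\alpha$ has normalized area $\alpha^2/4$, and $\frac32\sin^2\theta>1$ on it. Let $g=4/(\alpha^2\sqrt{N'}\,\frac32\sin^2\theta)$ on the cap and $g=0$ elsewhere. Then $(B^\dagger g)_j$ is the average of $e^{ik\nn\cdot\rr_j}/\sqrt{N'}$ over the cap, so
\begin{equation}
\|B^\dagger g-\beta_+\|\le\alpha K,\qquad\|g\|^2\le\frac4{\alpha^2N'}. \label{cap}
\end{equation}
It follows that $\|B\beta_+\|\,\|g\|\ge1-\alpha K$. The choice $\alpha=1/(2K)$ gives $\Gamma_+\ge\Gamma_*/64$.

Next set $\Delta=0$ and divide the time $t$ into $2n$ equal steps, each with propagator $U$. After each step, give atom $j$ the phase $-2\arg\beta_j$, computed in advance from Eq.~\eqref{eom}. This replaces $\beta$ by its complex conjugate, so two steps take $\beta$ to $\bar UU\beta$. Because $J$ and $G$ are real, $\bar U$ is the propagator with $J$ reversed. The Lie product formula gives $(\bar UU)^n\to e^{-\gamma Gt/2}$.

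Finally, $\|e^{-\gamma Gt/2}B^\dagger\|^2\le\max_{v\ge0}ve^{-\gamma vt}=1/(e\gamma t)$. With $y=\alpha K$, Eq.~\eqref{cap} yields
\[
\|e^{-\gamma Gt/2}\beta_+\|\le y+\frac2{y\sqrt{e\Gamma_*t}}.
\]
Taking $y^2=2/\sqrt{e\Gamma_*t}$ bounds the squared norm by $8/\sqrt{e\Gamma_*t}$, which implies Eq.~\eqref{read}. If this $y$ exceeds $1/2$, the bound exceeds one and holds trivially.

\emph{Proof of Eq.~\eqref{algorithm}.} Put $\mu=1/(8\ln8N)$ and $\epsilon=e^{-\delta\mu\Lambda/100}$. For the atoms currently kept, compute $P=G(G+\epsilon)^{-1}$, whose diagonal entries are the ridge leverage scores \cite{Alaoui}. As long as some $P_{jj}>\mu$, drop that atom and recompute.

By Cramer's rule, dropping atom $j$ multiplies $\det(1+G/\epsilon)$ by $1-P_{jj}$. It therefore lowers the nonnegative quantity $\Phi=\ln\det(1+G/\epsilon)$ by at least $\mu$. By Eq.~\eqref{trunc}, at most $L^2$ eigenvalues of $G$ exceed $\tau$, and none exceeds $N$. Initially, then,
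\[
\Phi\le L^2\ln(1/\epsilon)+L^2\ln2N+N\tau/\epsilon\le\delta\mu N.
\]
Here Eq.~\eqref{choice} and $\Lambda\ge C\delta^{-1}\ln^2N$ make each term at most $\delta\mu N/4$. So at most $\delta N$ atoms are dropped.

Now draw independent random signs $s$ and put $x=(1-P)s$. Since $(P^2)_{jj}\le\mu$, Hoeffding's inequality gives $\max_j|(Ps)_j|\le1/2$ except with probability $2Ne^{-1/(8\mu)}=1/4$. The mean of $\|Ps\|^2$ is at most $\mu N'$, and the mean of $x^TGx$ is $\epsilon\,\mathrm{tr}\,P(1-P)\le\epsilon\mu N'$. By Markov's inequality, with probability at least $1/4$ we have all of
\[
\tfrac12\le s_jx_j\le\tfrac32\ \text{for every }j,\qquad\|Ps\|^2\le4\mu N',\qquad x^TGx\le4\epsilon\mu N'.
\]
Redraw until these hold. Then $\Gamma[x]\le16\mu\epsilon\gamma\le\epsilon\gamma$. The squared sine of the angle between $x$ and $s$ is at most $4\mu$, which gives the stated fidelity.

\emph{Proof of the left side of Eq.~\eqref{sqrtlaw}.} Take $L=\lceil\sqrt{(1-F)N}\rceil-1$. If $L<3kR/2$, then $b_0$ is bounded in terms of $F$, and a sign state with rate at most $\gamma$ suffices.

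Otherwise let $x$ be a vertex of the polytope $\{x\in\mathbb R^N:Ax=0,\ |x_j|\le1\}$, as in Ref.~\cite{BeckFiala}. At most $L^2$ entries have $|x_j|<1$, since otherwise a null vector of $A$ supported on them could be both added and subtracted. Hence
\[
\mathcal F[x/\|x\|]\ge\frac1N\sum_j|x_j|\ge1-\frac{L^2}N>F,
\]
and $\Gamma[x]\le\gamma\tau$ by Eq.~\eqref{trunc}. A small perturbation removes any zero entries while keeping $\mathcal F>F$ and $\Gamma[x]\le2\gamma\tau$. The claim follows from
\[
\ln(1/\tau)=L\ln b_0+L\ln\frac{4L^2}{e^2N}-\ln3N
\]
and $\ln b_0\le3\ln N$.

\section*{Supplement B. Lower bounds on the decay rate in a random cloud}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We keep the space $\mathcal H$ and the vectors $u(\rr)$ of Supplement A. Let $w(\rr)=k^{-1}\partial_zu(\rr)=-i\cos\theta\,u(\rr)$. Then $\|w\|^2=1/5$ and
\begin{equation}
\|u(\rr+t\hat{\mathbf z}/k)-u(\rr)-t\,w(\rr)\|\le t^2/2. \label{taylor}
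\end{equation}
The first step shows that the field of a randomly placed atom is unlikely to lie very close to a given subspace.

\emph{Lemma.} Let $L\ge\max(3,2kR)$ be an integer, let $V\subset\mathcal H$ be a subspace of dimension less than $(L-2)^2$, and let $0<p<1$. For $\rr$ uniform in the ball, with probability at least $1-p$,
\begin{equation}
\mathrm{dist}(u(\rr),V)\ge(cp^8kR/L)^L, \label{smallball}
\end{equation}
where $0<c<1$ is absolute. The same holds for $w(\rr)$.

\emph{Proof.} Polynomials on the sphere of degree at most $L-3$ form a space of dimension $(L-2)^2$. So some nonzero such polynomial $q$ is orthogonal to $V$ in $\mathcal H$. Put $\omega=\frac32\sin^2\theta$ for $u$, and $\omega=\frac32\sin^2\theta\cos\theta$ for $w$. Then $g=\omega\bar q$ has degree at most $L$; normalize it so that $\langle|g|^2\rangle=1$. The distance in question is at least $|f(\rr)|/\|q\|$, where
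\[
f(\rr)=\langle g\,e^{-ik\nn\cdot\rr}\rangle.
\]

The addition theorem gives $|q|^2\le L^2\langle|q|^2\rangle$ everywhere. Since $\omega$ has only simple zeros as a function of $\cos\theta$, the set where $|\omega|<c_1/L^2$ has measure at most $1/(2L^2)$ for a small absolute $c_1$. At least half of $\langle|q|^2\rangle$ comes from outside this set. Therefore $\|q\|\le CL^2$.

We next bound $\max|f|$ from below. Some degree $l\le L$ carries a fraction at least $1/(L+1)$ of $\langle|g|^2\rangle$. By Eq.~\eqref{plane}, the mean of $|f|^2$ on the sphere of radius $Rl/L$ is at least $j_l(y)^2/(L+1)$, where $y=kRl/L\le l/2$. The positive zeros $z_i$ of $j_l$ exceed $l$ and satisfy \cite{Watson}
\[
j_l(y)=\frac{y^l}{(2l+1)!!}\prod_i\Big(1-\frac{y^2}{z_i^2}\Big),\qquad\sum_i\frac1{z_i^2}=\frac1{4l+6}.
\]
Using $1-v\ge e^{-2v}$ for $0\le v\le1/4$, the product is at least $e^{-l/8}$. Also $(2l+1)!!\le(3l)^l$. Hence $j_l(y)\ge(kR/4L)^L$, which is also true for $l=0$, and some point $\rr_*$ of the ball has
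\begin{equation}
|f(\rr_*)|\ge(kR/8L)^L. \label{fmax}
\end{equation}

Suppose that $|f|\le\epsilon$ on a fraction at least $p$ of the ball. We follow the ray argument of Ref.~\cite{Brudnyi}. In polar coordinates about $\rr_*$ all radii are at most $2R$, so some ray meets this set in length at least $pR/12$. Choose $D=8L$ points of the set on that ray, with gaps at least $pR/(12D)$, and interpolate $f$ at them. The moduli of the Lagrange coefficients at $\rr_*$ sum to at most
\[
\sum_{i=1}^D\frac{(24D/p)^{D-1}}{(i-1)!\,(D-i)!}\le(48e/p)^D.
\]
The $D$th derivative of $f$ along the ray has modulus at most $k^D$. The interpolation remainder is thus at most $(2ekR/D)^D\le\frac12(kR/8L)^L$. Equation~\eqref{fmax} gives $\epsilon\,(48e/p)^{8L}\ge\frac12(kR/8L)^L$. Absorbing the numerical factors and $\|q\|\le CL^2$ into $c^L$ proves the Lemma.

\emph{Proof of the remaining parts of Result 5.} As in Ref.~\cite{RV}, we use the distance $d_j$ from $u(\rr_j)$ to the span of the other $u(\rr_i)$. For every unit vector $\beta$ and every $j$,
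\begin{equation}
\Gamma[\beta]=\gamma\Big\|\sum_i\beta_iu(\rr_i)\Big\|^2\ge\gamma|\beta_j|^2d_j^2. \label{distance}
\end{equation}
Take $L=\lceil\sqrt N\rceil+2$, which is at least $2kR$ since $b_0\ge4$. Call atom $j$ bad if $d_j$ violates Eq.~\eqref{smallball}. Conditioning on the other atoms shows that this has probability at most $p$.

With $p=\eta F/4$, Markov's inequality shows that with probability at least $1-\eta$ there are at most $FN/4$ bad atoms. They contribute at most $\sqrt{FN}/2$ to $\sum_j|\beta_j|$. If $\mathcal F[\beta]\ge F$, some other atom must therefore have $|\beta_j|^2\ge F/(4N)$. Equation~\eqref{distance} gives
\[
\ln\frac\gamma{\Gamma[\beta]}\le2L\ln\frac L{cp^8kR}+\ln\frac{4N}F\le\sqrt N(\ln b_0+C).
\]
With $p=\eta/N$, no atom is bad with probability at least $1-\eta$. Using an entry with $|\beta_j|^2\ge1/N$ then gives Eq.~\eqref{ultimate}.

\emph{Proof of Result 4.} Call the positions $(m,\sigma)$-\emph{regular} if every set of at least $N/2$ atoms contains $m$ atoms whose vectors $w_j=w(\rr_j)$ have Gram determinant at least $\sigma^{2m}$. It is enough that each of these vectors be at distance at least $\sigma$ from the span of the preceding ones. We first show that, with probability at least $1-\eta/2$, the positions are regular for deterministic $m$ and $\sigma\le1$ with
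\begin{equation}
N/m+\ln(1/\sigma)\le C\Lambda. \label{regular}
\end{equation}

Suppose $\varrho\le1$. The inner product of $w(\rr)$ and $w(\rr')$ is a combination of $j_0$, $j_2$ and $j_4$ of $k|\rr-\rr'|$ with bounded coefficients. Its modulus is thus at most $C/(k|\rr-\rr'|)$. The mean of $|\rr-\rr'|^{-2}$ is $9/(4R^2)$. Since $(kR)^2\le N$, Markov's inequality shows that, with probability at least $1-\eta/2$, the operator $\sum_jw_jw_j^\dagger$ has Hilbert--Schmidt norm at most $CN/kR$.

Take $m=\lceil c_2(kR)^2\rceil$ with $c_2$ small enough. Every orthogonal projector $\Pi$ of rank less than $m$ then satisfies
\[
\sum_j\|\Pi w_j\|^2\le\sqrt{m-1}\,\frac{CN}{kR}\le\frac N{20}.
\]
Any set of at least $N/2$ atoms therefore contains one with $\|(1-\Pi)w_j\|^2\ge1/5-1/10$. Choosing atoms successively proves regularity with $\sigma^2=1/10$.

Suppose $\varrho>1$. Take $L$ from Eq.~\eqref{denseL}, so that $L\ge2kR$. Divide the atoms by their labels into blocks of size $n=(L-2)^2$; for large $N$, at most $N/8$ are left over. Put $p=\eta/16$ and $\sigma=(cp^8kR/L)^L$. Call an atom in a block good if $w_j$ is at distance at least $\sigma$ from the span of the other vectors of that block.

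By the Lemma and Markov's inequality, with probability at least $1-\eta/2$ all but $N/8$ of the atoms in blocks are good. Any set of at least $N/2$ atoms then contains at least $N/4$ good atoms, and hence $m=\lceil n/4\rceil$ good atoms from one block. Here $N/m\le16N/L^2\le\Lambda$ and $\ln(1/\sigma)\le CL\ell\le5C\Lambda$. This proves Eq.~\eqref{regular}.

It remains to show that regular positions are unlikely to admit a very dark sign pattern. Set
\[
h=\frac{\sigma\,10^{-N/m}}{12N^3}.
\]
Condition on the coordinates of all atoms transverse to $\hat{\mathbf z}$. Each $t_j=kz_j$ is then uniform on an interval. That interval is shorter than $h/2$ with probability $(h/4kR)^3\le hN/4$. So, except with probability at most $1/N$, every interval can be cut into cells of length between $h/2$ and $h$. Condition also on the cell containing each $t_j$.

Fix $s\in\{0,\pm1\}^N$ and a set $I$ of $m$ atoms in its support. There are at most $5^N$ such pairs. Consider the event that
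\[
\Big\|\sum_js_ju(\rr_j)\Big\|\le Nh^2
\]
and that the $w_j$, $j\in I$, have Gram determinant at least $\sigma^{2m}$. Fix the atoms outside $I$ as well. The remaining coordinates $t=(t_j)_{j\in I}$ are uniform in a box of volume at least $(h/2)^m$.

If the event occurs at a point $t^0$ of the box, then by Eq.~\eqref{taylor} every other point where it occurs satisfies
\[
\Big\|\sum_{j\in I}s_j(t_j-t_j^0)\,w(\rr_j^0)\Big\|\le3Nh^2.
\]
The real linear map on the left multiplies $m$-dimensional volume by at least $\sigma^m$, because the distance to a real span is at least the distance to the complex span. The event thus occupies a volume of at most $(6Nh^2/\sigma)^m$. Its conditional probability is at most $(12Nh/\sigma)^m\le10^{-N}$.

Summing over the pairs $(s,I)$ gives probability at most $2^{-N}$. Hence, except with probability $\eta/2+1/N+2^{-N}\le\eta$, every $s$ with at least $N/2$ nonzero entries has $\Gamma[s]\ge\gamma h^4$. By Eq.~\eqref{regular}, this is Eq.~\eqref{converse}. The factors $e^{i\kk_0\cdot\rr_j}$ depend only on the transverse coordinates, which were held fixed, so the proof applies unchanged when they are included.

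\end{document}
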